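\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman*)}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\kk}{\Bbbk}
\newcommand{\inv}{^{-1}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
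\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Steinberg homology, unital matrices, and Dirichlet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a real quadratic field and $\Gamma$ a congruence subgroup of $\GL_2(\Z)$. The inclusion of the Steinberg module of $\Q^2$ in that of $E^2$ gives a connecting homomorphism $\psi_{\Gamma,E}$ with values in the cuspidal Steinberg homology of $\Gamma$. Under GRH, Ash and Yasaki proved that $\Gamma_1(N)$ and $\Gamma_1(N)^\pm$ are generated by triangular matrices and matrices fixing a point of $E\setminus\Q$, and hence that $\psi_{\Gamma,E}$ is surjective for these groups over every coefficient ring.

We give a short proof of this theorem. It uses neither GRH nor any result on primitive roots. Its deepest ingredient is Dirichlet's theorem on primes in arithmetic progressions.

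The results of Ash and Yasaki on other congruence subgroups and on toral cycles follow. We also show that the triangular generators of $\Gamma_1(N)$ are redundant, and we find the cokernel of $\psi_{\Gamma,E}$ exactly for $\Gamma_0(N)$ and $\Gamma_0(N)^\pm$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper concerns the part of the homology of a modular curve that comes from a single real quadratic field $E\subset\R$. Following Ash and Yasaki \cite{AY}, call a matrix $\gamma\in\GL_2(\Z)$ \emph{unital} if it fixes a point of $E\setminus\Q$ under the fractional linear action. If $\gamma$ is a unital element of a congruence subgroup $\Gamma\subset\SL_2(\Z)$, then a path from $\tau$ to $\gamma\tau$ in the upper half plane closes up on the compact modular curve $X(\Gamma)$. Its homology class is an \emph{$E$-toral cycle}, and one asks how much of the homology these cycles generate.

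Ash and Yasaki pose this question over any commutative ring $R$ by means of the exact sequence of $\GL_2(\Q)$-modules
\begin{equation}\label{seq}
0\to\St(\Q^2;R)\to\St(E^2;R)\to C\to0
\end{equation}
from \cite{A}, where $\St$ is the Steinberg module and $C$ is the quotient.

\begin{definition}
For a subgroup $\Gamma\subset\GL_2(\Q)$, the map
\[
\psi_\Gamma=\psi_{\Gamma,E}\colon H_1(\Gamma,C)\to H_0(\Gamma,\St(\Q^2;R))
\]
is the negative of the connecting homomorphism of \eqref{seq}.
\end{definition}

The image of $\psi_\Gamma$ lies in the cuspidal submodule $H_0^\cusp(\Gamma,\St(\Q^2;R))$, recalled in Section~\ref{prelim}. The cokernel of $\psi_\Gamma$ will always be taken inside this submodule. The groups of chief interest are the following.

\begin{definition}
Let $N\ge1$.
\begin{itemize}
\item $\Gamma_0(N)^\pm$ consists of the elements of $\GL_2(\Z)$ with lower left entry divisible by $N$, and $\Gamma_0(N)$ is its intersection with $\SL_2(\Z)$.
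\item $\Gamma_1(N)^\pm$ consists of the elements of $\Gamma_0(N)^\pm$ with upper left entry $\equiv\pm1\pmod N$.
\item $\Gamma_1(N)$ consists of the elements of $\Gamma_0(N)$ with upper left entry $\equiv1\pmod N$.
\item $\Gamma(N)$ is the kernel of $\SL_2(\Z)\to\SL_2(\Z/N\Z)$.
\end{itemize}
For $\Gamma\subset\GL_2(\Z)$, let $K(\Gamma)$ be the subgroup generated by the unital, the upper triangular and the lower triangular elements of $\Gamma$.
\end{definition}

The main theorem of Ash and Yasaki \cite[Theorem 8.4]{AY} assumes the Generalized Riemann Hypothesis (GRH). It says that for every $N$, $E$ and $R$, and for $\Gamma=\Gamma_1(N)$ or $\Gamma_1(N)^\pm$:
\begin{itemize}
\item $K(\Gamma)=\Gamma$;
\item the image of $\psi_\Gamma$ is $H_0^\cusp(\Gamma,\St(\Q^2;R))$.
\end{itemize}
We prove both statements, with no hypothesis, in Theorem~\ref{main}.

The proof in \cite{AY}, which is the only earlier one we know, needs a split prime $p$ in a prescribed progression such that a given group of units of $E$ maps onto $(\Z/p\Z)^\times$. This is a form of Artin's primitive root conjecture. It is obtained from a theorem of Lenstra \cite{L}, after a Galois-theoretic verification, and it is where GRH enters. (A proof of GRH for all Dedekind zeta functions has recently been reported; see the account in \cite{Fair}. Granting this, the argument of \cite{AY} becomes unconditional, but it then rests on that proof as well as on Lenstra's theorem.)

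We replace the primitive root statement by an easy fact that holds for every odd split prime: the units are dense in some open subgroup of $\Z_p^\times$. This fact does not directly put a given matrix into $K(\Gamma)$. It does let us compare two matrices whose upper left entries are $p$-adically close and whose first columns have determinant $\pm Np^k$. Two such comparisons, with $k=1$ and $k=(q+1)/2$ for an auxiliary prime $q$, are joined by the congruence $p^{(q+1)/2}\equiv\pm p\pmod q$. The resulting chain \eqref{chain} proves the theorem. Both $p$ and $q$ are chosen by congruence conditions alone.

Two elementary devices are taken from \cite{AY}: row operations on the first column (from the proof of their Lemma 8.5), and correcting a trace by a unipotent factor (from the proof of their Lemma 10.3). Using Dirichlet's theorem to play off the multiplicative orders of one number to two moduli is an idea from the congruence subgroup problem; see Bass--Milnor--Serre \cite{BMS} and especially Serre \cite[\S2]{Se}, whose argument for $\SL_2(\Z[1/p])$ suggested ours. No theorem from these papers is used. Closest in spirit among recent results is that of He and Yan \cite[Theorem 1.4]{HY}. They show that cusps $u/p^n$, with $u$ in a fixed $p$-adic disc, fill the fibres of certain finite abelian covers of modular curves. Their proof uses the congruence subgroup property and the splitting of adelic central extensions. For cycles attached to hyperbolic matrices with no restriction on the field, see Bekki and Sakamoto \cite{BS}.

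Section~\ref{prelim} computes the cokernel of $\psi_\Gamma$ in group-theoretic terms. Section~\ref{un} proves the comparison just described, Section~\ref{dirichlet} chooses the two primes, and Section~\ref{im1} states the theorem and completes its proof. Apart from Dirichlet's theorem, these sections use only the basic arithmetic of $E$, the long exact sequence in group homology, and Shapiro's lemma.

The rest of the paper gives consequences.
\begin{itemize}
\item The unital matrices alone generate $\Gamma_1(N)$ (Corollary~\ref{unitalonly}). The group they generate was left undetermined in \cite{AY}.
\item For every congruence subgroup, the cokernel of $\psi_\Gamma$ over $\Z$ is finite (Section~\ref{imgeneral}).
\item For $\Gamma_0(N)$ and $\Gamma_0(N)^\pm$, the cokernel over $\Z$ is an explicit quotient of $(\Z/N\Z)^\times$ (Section~\ref{im0}). With Theorem~\ref{main}, this gives all of \cite[Conjecture 11.1]{AY}.
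\item The $E$-toral cycles span $H_1(X(\Gamma),\C)$ (Section~\ref{toral}).
\end{itemize}

\section{Preliminaries on Steinberg homology and the map \texorpdfstring{$\psi$}{psi}}\label{prelim}

In this section $\Gamma$ is any subgroup of $\GL_2(\Q)$ and $R$ is any commutative ring. For $\kk=\Q$ or $E$, let $\DD_\kk$ be the free $R$-module on $\PP^1(\kk)$. The Steinberg module $\St(\kk^2;R)$ is the reduced homology of the discrete set $\PP^1(\kk)$, so it is defined by the exact sequence
\begin{equation}\label{deg}
0\to\St(\kk^2;R)\to\DD_\kk\xrightarrow{\deg}R\to0.
\end{equation}

\begin{definition}
The module $H_0^\cusp(\Gamma,\St(\Q^2;R))$ is the kernel of the natural map $H_0(\Gamma,\St(\Q^2;R))\to H_0(\Gamma,\DD_\Q)$.
\end{definition}

\begin{definition}
Let $F(\Gamma)$ be the normal subgroup of $\Gamma$ generated by the elements that fix a point of $\PP^1(E)$.
\end{definition}

The set of these elements is closed under conjugation, so it generates $F(\Gamma)$ as a group. If $\Gamma\subset\GL_2(\Z)$, then $K(\Gamma)\subset F(\Gamma)$, because a triangular matrix fixes $0$ or $\infty$. The next lemma sharpens the bound on the cokernel given by \cite[Theorem 5.9]{AY}.

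\begin{lemma}\label{coker}
The image of $\psi_\Gamma$ is contained in $H_0^\cusp(\Gamma,\St(\Q^2;R))$, and
\[
\Coker\psi_\Gamma\simeq(\Gamma/F(\Gamma))^{\ab}\otimes_\Z R.
\]
\end{lemma}

\begin{proof}
From \eqref{deg} we get an exact sequence, natural in $\kk$,
\[
H_1(\Gamma,\DD_\kk)\to H_1(\Gamma,R)\to H_0(\Gamma,\St(\kk^2;R))\to H_0(\Gamma,\DD_\kk).
\]
Let $Z_\kk$ be the kernel of the last arrow, so that $Z_\Q$ is the cuspidal submodule. By \eqref{seq}, the image of $\psi_\Gamma$ is the kernel of
\[
\iota\colon H_0(\Gamma,\St(\Q^2;R))\to H_0(\Gamma,\St(E^2;R)).
\]
The module $H_0(\Gamma,\DD_\kk)$ is free on the $\Gamma$-orbits in $\PP^1(\kk)$. Hence $H_0(\Gamma,\DD_\Q)\to H_0(\Gamma,\DD_E)$ is injective, and so $\Ker\iota\subset Z_\Q$. Also $\iota(Z_\Q)=Z_E$, since each $Z_\kk$ is the image of $H_1(\Gamma,R)$. Therefore
\[
Z_\Q/\image\psi_\Gamma\simeq Z_E\simeq\Coker\bigl(H_1(\Gamma,\DD_E)\to H_1(\Gamma,R)\bigr).
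\]
By Shapiro's lemma \cite[III.6.2]{B}, the last map is the natural map $\bigoplus_x\Gamma_x^{\ab}\otimes R\to\Gamma^{\ab}\otimes R$, where $x$ runs over representatives of the orbits in $\PP^1(E)$ and $\Gamma_x$ is the stabilizer of $x$. Its cokernel is $(\Gamma/F(\Gamma))^{\ab}\otimes R$.
\end{proof}

\section{Unital matrices and first columns}\label{un}

Let $\OO_E$ be the ring of integers of $E$. For $M\ge1$, let $U(M)$ be the set of units $\eta>1$ of norm $1$ with $\eta\equiv1\pmod{M\OO_E}$. It is nonempty, since it contains a power of the fundamental unit. For $\eta\in U(M)$ we have
\[
\tr\eta=\eta+\eta\inv\equiv2\pmod M.
\]
A matrix in $\SL_2(\Z)$ with trace $\tr\eta$ is unital. Indeed, it has the eigenvalue $\eta\in E\setminus\Q$, and the corresponding eigenline is defined over $E$ and not over $\Q$.

Fix $N\ge1$ and write $K=K(\Gamma_1(N))$. This group contains
\[
T=\mat{1&1\\0&1}\qquad\text{and}\qquad L=\mat{1&0\\N&1}.
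\]

\begin{definition}
A pair of integers $(a,c)$ is \emph{admissible} if $\gcd(a,c)=1$ and $a\equiv1\pmod N$. In that case $\gcd(a,Nc)=1$, so there is a matrix
\[
g=\mat{a&*\\Nc&*}\in\Gamma_1(N),
\]
unique up to right multiplication by a power of $T$. The pair is \emph{good} if $g\in K$. For two admissible pairs, $(a,c)\sim(a',c')$ means that both are good or neither is.
\end{definition}

\begin{lemma}\label{rows}
Let $(a,c)$ be admissible.
\begin{enumerate}
\item If $a'\equiv a\pmod{Nc}$, then $(a,c)\sim(a',c)$.
\item If $c'\equiv\pm c\pmod a$, then $(a,c)\sim(a,c')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Left multiplication by $T^j$ changes $(a,c)$ to $(a+jNc,c)$, and left multiplication by $L^j$ changes it to $(a,c+ja)$. Conjugation by $\diag(1,-1)$ permutes the generators of $K$ and changes $(a,c)$ to $(a,-c)$.
\end{proof}

\begin{lemma}\label{compare}
Let $p\nmid2N$ be a prime that splits in $E$. There is an integer $r\ge1$ with the following property. If $(a,c)$ and $(a',c')$ are admissible, and
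\[
p\nmid a,\qquad a'\equiv a\pmod{p^r},\qquad ac'-a'c=\pm p^k\ \text{ for some }k\ge1,
\]
then $(a,c)\sim(a',c')$.
\end{lemma}

\begin{proof}
Since $p$ splits, we may embed $\OO_E$ in $\Z_p$. Choose $\epsilon\in U(Np)$ and set $r=\ord_p(\epsilon-1)\ge1$. As $p$ is odd, the binomial theorem gives $\ord_p(\epsilon^{p^i}-1)=r+i$ for all $i\ge0$. So $\epsilon$ generates each group $(1+p^r\Z_p)/(1+p^{r+i}\Z_p)$, and its positive powers are dense in $1+p^r\Z_p$.

Given pairs as in the statement, let $g,g'\in\Gamma_1(N)$ be corresponding matrices, and write
\[
h=g\inv g'=\mat{x&*\\z&y}\in\Gamma_1(N),\qquad z=N(ac'-a'c)=\pm Np^k.
\]
It suffices to show that $h\in K$. The equations $g'=gh$ and $\det h=1$ give $a'\equiv ax$ and $xy\equiv1\pmod{p^k}$. Since $a'/a\in1+p^r\Z_p$, some positive power $\eta$ of $\epsilon$ satisfies $\eta\equiv a'/a\equiv x\pmod{p^k\Z_p}$. Hence
\[
\tr\eta=\eta+\eta\inv\equiv x+y\pmod{p^k}.
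\]
The same congruence holds modulo $N$, where both sides are $2$. Thus $\tr\eta=x+y+jz$ for some $j\in\Z$. This number is the trace of $hT^j$. So $hT^j$ is unital, and $h\in K$.
\end{proof}

\section{Application of Dirichlet's theorem}\label{dirichlet}

Dirichlet's theorem states that every residue class prime to its modulus contains infinitely many primes. We use it twice, each time with the Chinese remainder theorem.

\begin{lemma}\label{allgood}
Every admissible pair $(a,c)$ is good.
\end{lemma}

\begin{proof}
Let $D$ be the discriminant of $E$, and let $j$ be the product of the primes that divide $D$ but not $a$. Then $a+jNc$ is prime to $D$. By Lemma~\ref{rows}(i), we may therefore assume that $a$ is prime to $D$. In particular $a\ne0$.

Choose a prime $p>2N|a|$ with
\[
p\equiv c\pmod a,\qquad p\equiv1\pmod D.
\]
The second congruence makes $p$ split in $E$. Let $r$ be given by Lemma~\ref{compare}, and let $n\le|a|$ be the order of $(\Z/a\Z)^\times$. Since $p\nmid2Nan$, we may choose a prime $q$ with
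\[
q\equiv-1\pmod{2Nan},\qquad q\equiv-a\pmod{p^r}.
\]
Then $q$ is odd and different from $p$. Put
\[
k=\frac{q+1}{2},\qquad m=-\frac{q+1}{a}.
\]
As $n$ divides $k$ and $p^{(q-1)/2}\equiv\pm1\pmod q$, we have
\begin{equation}\label{fermat}
p^k\equiv1\pmod a,\qquad p^k\equiv\pm p\pmod q.
\end{equation}

For every $i\ge1$ the pairs $(a,p^i)$ and $(-q,mp^i)$ are admissible. Their first entries agree modulo $p^r$, and $a\cdot mp^i+q\cdot p^i=-p^i$. So $(a,p^i)\sim(-q,mp^i)$ by Lemma~\ref{compare}. Consequently
\begin{equation}\label{chain}
(a,c)\sim(a,p)\sim(-q,mp)\sim(-q,mp^k)\sim(a,p^k)\sim(a,1)\sim(1,1).
\end{equation}
Here the second and fourth steps are the cases $i=1$ and $i=k$. The first, third and fifth steps are Lemma~\ref{rows}(ii), by the choice of $p$ and by \eqref{fermat}. The last step is Lemma~\ref{rows}(i). Finally, $(1,1)$ is good because $L\in K$.
\end{proof}

\section{Surjectivity of \texorpdfstring{$\psi_\Gamma$}{psi} for \texorpdfstring{$\Gamma_1(N)^\pm$ and $\Gamma_1(N)$}{Gamma1(N)}}\label{im1}

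\begin{theorem}\label{main}
Let $E$ be a real quadratic field, $R$ a commutative ring and $N\ge1$. Let $\Gamma=\Gamma_1(N)^\pm$ or $\Gamma_1(N)$. Then:
\begin{enumerate}
\item $K(\Gamma)=\Gamma$.
\item $\psi_\Gamma$ maps onto $H_0^\cusp(\Gamma,\St(\Q^2;R))$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\Gamma_1(N)$, statement (i) is Lemma~\ref{allgood}. The group $\Gamma_1(N)^\pm$ is generated by $\Gamma_1(N)$ and the triangular matrices $\diag(\pm1,\pm1)$, so (i) holds for it too. In both cases $F(\Gamma)=\Gamma$, and Lemma~\ref{coker} gives (ii).
\end{proof}

\begin{corollary}\label{unitalonly}
The group $\Gamma_1(N)$ is generated by its unital elements.
\end{corollary}

\begin{proof}
The unital elements generate a normal subgroup. The triangular elements of $\Gamma_1(N)$ have the form $\pm T^j$ or $\pm L^j$. The minus sign occurs only if $-I\in\Gamma_1(N)$, and $-I$ is unital. By Theorem~\ref{main}, it is therefore enough to show that $T$ and $L$ are trivial in the quotient.

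Call a positive integer $m$ suitable if $2+Nm=\tr\eta$ for some $\eta\in U(N)$. Every $M\ge1$ has a suitable multiple, as one sees by taking $\eta\in U(NM)$. If $m$ is suitable, then $LT^m$ and $L^mT$ are unital, because both have trace $2+Nm$. In the quotient this gives $L=T^{-m}$ and $T=L^{-m}$, whence $T^{m^2-1}=1$. Fix a suitable $m\ge2$ and a suitable multiple $m'$ of $m^2-1$. Then $L=T^{-m'}=1$ and $T=L^{-m}=1$ in the quotient.
\end{proof}

\section{The cokernel of \texorpdfstring{$\psi_\Gamma$}{psi} for a general congruence subgroup}\label{imgeneral}

The deduction by conjugation below follows that of \cite[Theorem 9.3]{AY}.

\begin{theorem}\label{general}
Suppose that $\Gamma\subset\GL_2(\Q)$ contains some $\Gamma(M)$ with finite index. Then $\Gamma/F(\Gamma)$ is finite. The cokernel of $\psi_\Gamma$ is a finitely generated $R$-module annihilated by a positive integer.
\end{theorem}

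\begin{proof}
Let $A=\diag(M,1)$ and $\Gamma'=A\Gamma_1(M^2)A\inv$. Then $\Gamma(M^2)\subset\Gamma'\subset\Gamma(M)$, so $\Gamma'$ has finite index in $\Gamma$. Since $A$ permutes $\PP^1(E)$, Theorem~\ref{main} shows that $\Gamma'$ is generated by elements with a fixed point in $\PP^1(E)$. Thus $\Gamma'\subset F(\Gamma)$. Now apply Lemma~\ref{coker}.
\end{proof}

\section{The cokernel of \texorpdfstring{$\psi_\Gamma$}{psi} for \texorpdfstring{$\Gamma_0(N)^\pm$ and $\Gamma_0(N)$}{Gamma0(N)}}\label{im0}

Put $G^*=(\Z/N\Z)^\times$ and $G=G^*/\{\pm1\}$. The upper left entry defines surjective homomorphisms $\pi\colon\Gamma_0(N)^\pm\to G$ and $\pi^*\colon\Gamma_0(N)\to G^*$. For $\eta\in\OO_E^\times$, let $f_\eta(x)=x^2-\tr(\eta)x+\Nm(\eta)$, where $\Nm$ is the norm. The first two groups below are those of \cite[Definition 10.4]{AY}.

\begin{definition}
Let $A_E(N)\subset G$ be generated by the roots modulo $N$ of all the $f_\eta$. Let $A_E(N)^*\subset G^*$ be generated by the roots modulo $N$ of those $f_\eta$ with $\Nm(\eta)=1$. Let $B(N)\subset G$ be generated by the roots modulo $N$ of $x^2-1$.
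\end{definition}

\begin{theorem}\label{gamma0}
We have $K(\Gamma_0(N)^\pm)=\pi\inv(A_E(N))$ and $K(\Gamma_0(N))=(\pi^*)\inv(A_E(N)^*)$. Moreover,
\[
\Coker\psi_{\Gamma_0(N)^\pm}\simeq\frac{G}{A_E(N)B(N)}\otimes_\Z R,
\qquad
\Coker\psi_{\Gamma_0(N)}\simeq\frac{G^*}{A_E(N)^*}\otimes_\Z R.
\]
\end{theorem}

\begin{proof}
Let $\Gamma$ be either group. By Theorem~\ref{main}, $K(\Gamma)$ and $F(\Gamma)$ contain the kernel of $\pi$ or $\pi^*$, as the case may be. So we need only find their images.

Let $f(x)=x^2-tx\pm1\in\Z[x]$. If a matrix in $\Gamma_0(N)^\pm$ has characteristic polynomial $f$, then its upper left entry is a root of $f$ modulo $N$. Every root $a$ occurs in this way, as is shown by
\[
\mat{a&-f(a)/N\\N&t-a}.
\]
The unital matrices are $\pm I$ and the matrices with characteristic polynomial $f_\eta$, $\eta\ne\pm1$. No roots are lost by omitting $f_{\pm1}$, since $f_{\pm1}\equiv f_{\pm\eta}\pmod N$ for $\eta\in U(N)$. The triangular matrices contribute only $\pm1$, which are among these roots. So the image of $K(\Gamma)$ is $A_E(N)$ or $A_E(N)^*$ respectively.

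A matrix fixes a point of $\PP^1(E)$ exactly when its characteristic polynomial splits over $E$. The polynomials $f$ that split over $E$ are the $f_\eta$ and $x^2-1$, and the last of these requires determinant $-1$. So the image of $F(\Gamma)$ is $A_E(N)B(N)$ or $A_E(N)^*$ respectively. Lemma~\ref{coker} finishes the proof.
\end{proof}

\begin{remark}
Take $R=\Z$, and let $N$ be an odd prime inert in $E$. If $\Nm(\eta)=1$ and $f_\eta$ has a root $a$ modulo $N$, then $\eta$ and its conjugate both reduce to $a$ in the field $\OO_E/N\OO_E$, so $a^2=1$. Hence the cokernel of $\psi_{\Gamma_0(N)}$ is cyclic of order $(N-1)/2$. This confirms the expectation in \cite{AY} that $\psi_{\Gamma_0(N)}$ is not always surjective.

The $2$-part of the cokernel can be larger than the one tabulated in \cite{AY}. For $\Gamma_0(13)$ and $E=\Q(\sqrt2)$ the order is $6$, while the table has $3$. The difference appears to come from the removal of non-orientable cells in \cite[Section 13]{AY}: an edge reversed by an element of $\Gamma$ gives a class in the coinvariants that is killed by $2$ but need not vanish.
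\end{remark}

\section{Toral cycles and the homology of modular curves}\label{toral}

We end by recovering \cite[Theorem 12.7]{AY}. Let $\Gamma\subset\SL_2(\Z)$ have finite index, and let $\tau$ be a point of the upper half plane or of $\PP^1(\Q)$. Sending $\gamma$ to the class of a path from $\tau$ to $\gamma\tau$ defines a surjective homomorphism $\Gamma\to H_1(X(\Gamma),\Z)$ that does not depend on $\tau$ \cite[Proposition 1.4]{M}.

\begin{theorem}
Let $\Gamma\subset\SL_2(\Z)$ be a congruence subgroup. The $E$-toral cycles generate a subgroup of finite index in $H_1(X(\Gamma),\Z)$, and hence span $H_1(X(\Gamma),\C)$. For $\Gamma=\Gamma_1(N)$ they generate all of $H_1(X(\Gamma),\Z)$.
\end{theorem}

\begin{proof}
An element fixing a point of $\PP^1(\Q)$ maps to zero, as we see by taking that point for $\tau$. The other generators of $F(\Gamma)$ are unital. So the $E$-toral cycles generate the image of $F(\Gamma)$, and the assertions follow from Theorems~\ref{general} and~\ref{main}.
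\end{proof}

\end{document}
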